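# A counting proof of the density formula for the Baxter permuton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga, Holden, Sun and Yu computed the density of the expected Baxter permuton using Liouville quantum gravity. We give a short elementary proof. Cutting a Baxter permutation into four quadrants at one of its points leads to an exact trace formula, and the density is the limit of the resulting Riemann sum. The proof also gives the normalizing constant and a local limit theorem. In an independent last section we derive their second theorem, the positivity of all pattern densities of skew Brownian permutons, from the Cameron–Martin theorem.

## 1. Introduction

A permutation $\sigma$ is *Baxter* if there are no indices $i<j<k$ with
$$\sigma(j+1)<\sigma(i)<\sigma(k)<\sigma(j)\quad\text{or}\quad \sigma(j)<\sigma(k)<\sigma(i)<\sigma(j+1).\tag{1}$$
Let $\mathcal B_n$ be the set of Baxter permutations of size $n$, with $\mathcal B_0$ consisting of the empty permutation. Let $B_n=|\mathcal B_n|$, and let $\sigma_n$ be uniform in $\mathcal B_n$.

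A permutation $\sigma$ of size $n$ defines a probability measure $\mu_\sigma$ on $[0,1]^2$ with density $n\mathbf 1\{\sigma(\lceil nx\rceil)=\lceil ny\rceil\}$. Borga and Maazoun [BM, Theorem 1.9] proved that $\mu_{\sigma_n}$ converges in law, for the weak topology, to a random probability measure $\mu_B$ with uniform marginals. This is the *Baxter permuton*. See [BFW] for a recent survey of permutons.

Define
$$\rho(t,x,r)=\frac1{t^2}\left(\Big(\frac{3xr}{2t}-1\Big)e^{-\frac{x^2+r^2-xr}{2t}}+e^{-\frac{(x+r)^2}{2t}}\right).$$

**Theorem 1.** *The measure $\mathbb E[\mu_B]$ is absolutely continuous, with density*
$$p_B(x,y)=c\int_{\max\{0,x+y-1\}}^{\min\{x,y\}}\int_{\mathbb R_+^4}\rho(y-z,\ell_1,\ell_2)\,\rho(z,\ell_2,\ell_3)\,\rho(x-z,\ell_3,\ell_4)\,\rho(1+z-x-y,\ell_4,\ell_1)\,d\ell\,dz,$$
*where $c=\sqrt3/(64\pi^3)$. Moreover, if $i/n\to x\in(0,1)$ and $j/n\to y\in(0,1)$, then*
$$n\,\mathbb P(\sigma_n(i)=j)\longrightarrow p_B(x,y).\tag{2}$$

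### Previous work

The density formula, with $c$ unspecified, is the main theorem of Borga, Holden, Sun and Yu [BHSY, Theorem 1.3]. It answered a question of Dokos and Pak [DP]. To my knowledge, theirs is the only previous proof.

That proof represents $\mu_B$ by two space-filling SLE curves on a Liouville quantum sphere [Bor]. It then uses imaginary geometry [MS], rerooting invariance of the quantum sphere [DMS], conformal welding and an area law for quantum disks [AHS], and the exit law of Brownian motion from a wedge.

### What is new

Our proof uses none of these results. We prove (2) directly from definition (1), by counting and dominated convergence. The theorem of [BM] is used only at the end, to identify the limit of $\mathbb E[\mu_{\sigma_n}]$ as $\mathbb E[\mu_B]$.

The key step is an exact finite version of the density formula. Identify $\sigma$ with its set of points $(i,\sigma(i))$. Let $\mathrm{nw}(\sigma)$, $\mathrm{ne}(\sigma)$ and $\mathrm{se}(\sigma)$ count the points having no other point to their north-west, north-east and south-east, respectively. These are the left-to-right maxima, the right-to-left maxima and the right-to-left minima. Define the finitely supported matrices
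$$M_n(k,l)=\sum_{\sigma\in\mathcal B_n}\binom{\mathrm{nw}(\sigma)}k\binom{\mathrm{se}(\sigma)}l,\qquad k,l\ge0 .$$

**Theorem 2.** *The number of Baxter permutations with a marked point having $n_1,n_2,n_3,n_4$ points to its south-east, south-west, north-west and north-east, respectively, is*
$$\operatorname{tr}(M_{n_1}M_{n_2}M_{n_3}M_{n_4}).$$

For example, $\operatorname{tr}(M_0M_0M_2M_1)=2+3=5$ counts the permutations of size 4 with $\sigma(3)=1$ other than $2413$.

Theorem 2, the local limit (2) and the value of $c$ appear to be new. Section 2 proves Theorem 2. Sections 3 and 4 show that $\rho$ is the scaling limit of $M_n$, and Section 5 deduces Theorem 1. Section 6, which is independent of the rest, gives a new proof of the positivity theorem of [BHSY]. We do not treat the results of [BHSY] whose statements themselves involve quantum surfaces or SLE angles.

### Borrowed ideas

Cutting into four pieces is the discrete counterpart of the decomposition in [BHSY]. The reformulations of (1) at the start of Section 2 are classical. In Section 3, the insertion rule comes from [CGHK], the change of variables and its sixfold symmetry come from Bousquet-Mélou [Bou], and the antisymmetrization is the reflection principle [GZ]. Related counting formulas are known for bipolar orientations [BBF, BFR]. We prove all the combinatorial facts that we use.

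## 2. Cutting a Baxter permutation at a point

We identify any subset of the points of $\sigma$ with the permutation it induces. An *obstruction* is an occurrence of the pattern $2413$ or $3142$ in which the two middle positions are adjacent or the two middle values are adjacent. It is *tight* if both hold. The eight symmetries of the square preserve these notions.

A permutation with an obstruction has a tight one. Indeed, by symmetry we may assume that the obstruction is the first pattern in (1). Among the values from $\sigma(i)$ to $\sigma(k)$, there are then consecutive values $v,v+1$ with $v$ to the left of position $j$ and $v+1$ to the right of position $j+1$. The entries $v,\sigma(j),\sigma(j+1),v+1$ form a tight obstruction.

So a permutation is Baxter if and only if it has no obstruction. In particular, the Baxter property is invariant under the symmetries of the square. By (1) it passes to intervals of positions, and hence also to intervals of values.

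Given a value $v$, call an entry *small* if it is less than $v$ and *large* if it exceeds $v+1$. Considering obstructions with middle values $v,v+1$, we see that $\sigma$ is Baxter if and only if the following holds for every $v$:

> $(*)$ Reading the word $\sigma$ from the entry $v$ to the entry $v+1$, one never meets a large entry before a small one.

The four *halves* of $\sigma$ at a point $p$ are the sets of points weakly above, weakly below, weakly left and weakly right of $p$.

**Lemma 3.** *Let $p$ be a point of $\sigma$. Then $\sigma$ is Baxter if and only if its four halves at $p$ are Baxter.*

*Proof.* We have just seen that the condition is necessary. Conversely, suppose that $\sigma$ has a tight obstruction, with middle positions $j,j+1$ and middle values $v,v+1$. After a reflection, its pattern is $2413$. This pattern is invariant under quarter turns, so after a rotation we may also assume that $p=(m,\sigma(m))$ satisfies $m\le j$ and $\sigma(m)\le v$.

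If $\sigma(m)\le\sigma(j+1)$, the obstruction lies in the upper half. Otherwise the entries $\sigma(m),\sigma(j),\sigma(j+1),v+1$ form an obstruction in the right half. ∎

**Lemma 4.** *Let $\alpha,\beta$ be Baxter permutations. The number of Baxter permutations of the form $\alpha'\,1\,\beta'$, where the words $\alpha',\beta'$ induce $\alpha,\beta$, is*
$$\binom{\mathrm{ne}(\alpha)+\mathrm{nw}(\beta)}{\mathrm{nw}(\beta)}.$$

*Proof.* Call an entry of $\alpha'$ or $\beta'$ a *record* if it exceeds all entries positioned between it and $1$. There are $\mathrm{ne}(\alpha)$ records on the left and $\mathrm{nw}(\beta)$ on the right. We claim that $\alpha'1\beta'$ is Baxter if and only if

> $(\dagger)$ whenever $v$ and $v+1$ lie on opposite sides of $1$, the entry $v$ is a record.

Since $1$ is small for such $v$, condition $(*)$ implies $(\dagger)$.

Conversely, assume $(\dagger)$. Condition $(*)$ is empty for $v=1$. It is inherited from $\alpha$ or $\beta$ when $v$ and $v+1$ are on the same side. By symmetry, it remains to treat $v\in\alpha'$ and $v+1\in\beta'$.

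All entries after $v$, up to and including $1$, are small. If $\beta'$ has no small entry, we are done. Otherwise let $u$ be its greatest small entry. Then $u+1\in\alpha'$, so $u$ is a record. Thus the entries remain small up to $u$, and $v+1$ lies beyond $u$. Since $u$ and $v+1$ are successive values of $\beta'$, condition $(*)$ for $\beta$ shows that no large entry precedes a small one between them. This proves the claim.

A permutation $\alpha'1\beta'$ is specified by a shuffle of the increasing lists of entries of $\alpha$ and $\beta$. Cut each list after each record. The maximum of a nonempty side is a record, so this gives $\mathrm{ne}(\alpha)$ and $\mathrm{nw}(\beta)$ blocks. Condition $(\dagger)$ says exactly that the shuffle splits no block, and the count follows. ∎

*Proof of Theorem 2.* The quadrants are numbered clockwise, and we take their indices modulo 4. A permutation with a marked point is specified by the permutations in its four quadrants and four freely chosen shuffles. The shuffles order the values above the point, the values below it, the positions to its left and the positions to its right.

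Each half depends only on its two quadrants and one shuffle. By Lemma 3, once four Baxter quadrants are chosen, the Baxter property imposes a separate condition on each shuffle.

Rotate the picture so that quadrant $\nu$ lies north-east, and let $\pi_\nu\in\mathcal B_{n_\nu}$ be the permutation seen there. The north-west quadrant then shows a permutation $\alpha$, which is $\pi_{\nu-1}$ turned a quarter turn counterclockwise. Hence $\mathrm{ne}(\alpha)=\mathrm{se}(\pi_{\nu-1})$. By Lemma 4 and Vandermonde's identity, the number of admissible shuffles between these quadrants is
$$\binom{\mathrm{se}(\pi_{\nu-1})+\mathrm{nw}(\pi_\nu)}{\mathrm{nw}(\pi_\nu)}=\sum_{k_\nu\ge0}\binom{\mathrm{se}(\pi_{\nu-1})}{k_\nu}\binom{\mathrm{nw}(\pi_\nu)}{k_\nu}.$$
Multiplying over $\nu$ and summing over $\pi_1,\dots,\pi_4$ gives $\sum_{k_1,\dots,k_4}\prod_\nu M_{n_\nu}(k_\nu,k_{\nu+1})$. ∎

## 3. A formula for the matrices

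For $n\ge1$ define the polynomial
$$F_n(s,t)=\sum_{\sigma\in\mathcal B_n}(1+s)^{\mathrm{nw}(\sigma)-1}(1+t)^{\mathrm{ne}(\sigma)-1}(1+v)^{\mathrm{se}(\sigma)-1},$$
where the variable $v$ is omitted from the notation. Put $W_n(k,l)=[s^kv^l]F_{n+1}(s,0)$. Inverting a permutation exchanges $\mathrm{nw}$ and $\mathrm{se}$, so $W_n$ is symmetric. Multiplying $F_{n+1}(s,0)$ by $(1+s)(1+v)$ gives
$$M_{n+1}(k,l)=W_n(k,l)+W_n(k-1,l)+W_n(k,l-1)+W_n(k-1,l-1).\tag3$$

We use Laurent polynomials in $w_1,w_2,w_3$ subject to $w_1w_2w_3=1$, and write $\mathrm{CT}$ for the constant term. Let $\mathcal Af$ be the signed sum of $f$ over the six permutations of the variables. Set
$$D=(1+w_1)(1+w_2)(1+w_3),$$
$$\Delta_l=\mathcal A(w_2w_3^{l+2})=w_1^{l+2}(w_3-w_2)+w_2^{l+2}(w_1-w_3)+w_3^{l+2}(w_2-w_1).$$

**Lemma 5.** *For $n,k,l\ge0$,*
$$W_n(k,l)=\mathrm{CT}\big[w_1^{k+2}w_2\,\Delta_lD^n\big]=\tfrac12\,\mathrm{CT}\big[w_1^{k+2}(w_2-w_3)\,\Delta_lD^n\big].\tag4$$

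*Proof.* For $n\ge1$, every element of $\mathcal B_{n+1}$ arises by inserting $n+1$ into a unique $\sigma\in\mathcal B_n$. The allowed places are just before a left-to-right maximum and just after a right-to-left maximum.

To see this, suppose by symmetry that $n+1$ is inserted to the left of $n$, just before an entry $e$. If an earlier entry $d$ exceeds $e$, then $d,n+1,e,n$ is an obstruction. If not, a pattern (1) would have to be a $3142$ with $n+1$ as its largest entry. Replacing $n+1$ by $e$ would then give such a pattern in $\sigma$, which is impossible.

If $\sigma$ has $(\mathrm{nw},\mathrm{ne})=(a,b)$, the allowed insertions produce the pairs
$$(1,b+1),\dots,(a,b+1)\quad\text{and}\quad(a+1,1),\dots,(a+1,b).$$
The statistic $\mathrm{se}$ increases by one for the insertion at the right end, which gives $(a+1,1)$. It is unchanged otherwise. Summing the two geometric progressions gives
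$$F_{n+1}(s,t)=(1+s)(1+t)\Big(\frac1s+\frac1t\Big)F_n(s,t)-\frac{1+t}sF_n(0,t)-(1+s)\frac{1-vt}tF_n(s,0).$$

Substitute $s=1/w_1$ and $t=w_3$. The factor multiplying $F_n(s,t)$ becomes $D$. Let $G_n=stF_n(s,t)/(1-vt)$, viewed as a power series in $v$. Then $G_{n+1}-DG_n$ is the sum of a term free of $s$ and a term free of $t$. Each of these is fixed by a transposition of the $w_j$, so $\mathcal A$ kills both. Since $D$ is symmetric and $G_1=\sum_lv^lw_2w_3^{l+2}$, we obtain
$$\mathcal AG_{n+1}=D^n\mathcal AG_1=D^n\sum_{l\ge0}v^l\Delta_l\qquad(n\ge0).$$

Every monomial $s^at^b$ in $G_{n+1}$ has $a,b\ge1$. Its exponent vector $(-a,0,b)$ in the $w_j$, defined up to a common shift, is strictly increasing. No nontrivial permutation of this vector is increasing. Therefore $s^{k+1}tv^l$ has the same coefficient in $\mathcal AG_{n+1}$ as in $G_{n+1}$, namely $W_n(k,l)$.

As $(s^{k+1}t)^{-1}=w_1^{k+2}w_2$, this is the first equality in (4). The second follows by exchanging $w_2$ and $w_3$. ∎

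## 4. Asymptotics of the matrices

From now on $\varepsilon=\sqrt{8/(3n)}$, and $C$ denotes an absolute constant that may change from line to line.

**Lemma 6.**

(a) *For all $m,k,l\ge0$,*
$$8^{-m}M_m(k,l)\le C\,\frac{(k+1)(l+1)}{(m+1)^3}\,e^{-(k+l)/\sqrt{m+1}}.$$

(b) *If $n\to\infty$ with $m/n\to t$, $\varepsilon k\to x$ and $\varepsilon l\to r$, where $t,x,r>0$, then*
$$n^2\,8^{-m}M_m(k,l)\to\frac4{\sqrt3\,\pi}\,\rho(t,x,r).$$

(c) $B_n\sim\dfrac{32}{\sqrt3\,\pi}\,\dfrac{8^n}{n^4}$.

Part (c) is well known. We include it because it follows from the same computation.

*Proof.* Let $0\le\delta\le2/\sqrt{n+1}$. For $\theta=(\theta_1,\theta_2)\in[-\pi,\pi]^2$, put $\theta_3=-\theta_1-\theta_2$ and
$$w_1=e^{-2\delta+\mathrm i\theta_1},\qquad w_2=e^{\delta+\mathrm i\theta_2},\qquad w_3=e^{\delta+\mathrm i\theta_3}.$$
Then $\mathrm{CT}f=(2\pi)^{-2}\int f\,d\theta$. The identity
$$|1+e^{a+\mathrm ib}|^2=4e^a\big(1+\sinh^2(a/2)-\sin^2(b/2)\big)$$
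gives $|D/8|^2\le\exp(C\delta^2-|\theta|^2/\pi^2)$. We therefore have the bounds
$$|D/8|^n\le Ce^{-(n+1)|\theta|^2/20},\qquad |w_i-w_j|\le C(\delta+|\theta|).\tag5$$

(a) The case $m=0$ is trivial. By (3), it suffices to prove the same bound for $W_n$, and by symmetry we may assume $k\ge l$. Take $\delta=2/\sqrt{n+1}$.

The alternant $\Delta_l$ equals $\Delta_0=\prod_{i<j}(w_j-w_i)$ times the sum of all monomials of degree $l$. There are at most $(l+1)^2$ such monomials, each of modulus at most $e^{\delta l}$. So (4) and (5) give
$$8^{-n}W_n(k,l)\le C(l+1)^2e^{\delta l-2\delta k}\int_{\mathbb R^2}(\delta+|\theta|)^4e^{-(n+1)|\theta|^2/20}\,d\theta\le C\,\frac{(l+1)^2e^{-\delta k}}{(n+1)^3}.$$
Since $l\le k$, this implies the required bound.

(b) We have $\rho(t,x,r)=t^{-2}\rho(1,x/\sqrt t,r/\sqrt t)$. By (3), it therefore suffices to prove that
$$n^28^{-n}W_n(k,l)\to\frac8{\sqrt3\,\pi}\rho(1,x,r)\qquad\text{when }\varepsilon k\to x,\ \varepsilon l\to r.\tag6$$

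Take $\delta=0$ and substitute $\theta_j=\varepsilon\xi_j$. Then
$$(D/8)^n=\prod_j\cos^n(\varepsilon\xi_j/2)\to e^{-(\xi_1^2+\xi_2^2+\xi_3^2)/3}.$$
As a function of $(\xi_1,\xi_2)$, this limit is $\sqrt3\,\pi$ times a centred Gaussian density. Under that density, $\xi_1,\xi_2,\xi_3$ have variance $1$ and pairwise covariance $-\frac12$.

Put $\eta_1=\xi_2-\xi_3$, $\eta_2=\xi_3-\xi_1$ and $\eta_3=\xi_1-\xi_2$. The three-term formula for $\Delta_l$ shows that $\varepsilon^{-2}w_1^{k+2}(w_2-w_3)\Delta_l$ is bounded by $C|\xi|^2$ and converges to $\sum_j\eta_1\eta_je^{\mathrm i(x\xi_1+r\xi_j)}$. By (4), (5) and dominated convergence,
$$\varepsilon^{-4}8^{-n}W_n(k,l)\to\frac{\sqrt3}{8\pi}\sum_{j=1}^3\mathbb E\big[\eta_1\eta_j\,e^{\mathrm i(x\xi_1+r\xi_j)}\big].$$

For centred jointly Gaussian variables,
$$\mathbb E[UVe^{\mathrm iZ}]=\big(\mathbb E[UV]-\mathbb E[UZ]\,\mathbb E[VZ]\big)e^{-\mathbb E[Z^2]/2}.$$
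So the term $j=1$ equals $3e^{-(x+r)^2/2}$, and each of the terms $j=2,3$ equals
$$\Big(\frac94xr-\frac32\Big)e^{-(x^2+r^2-xr)/2}.$$
The three terms sum to $3\rho(1,x,r)$. Since $\varepsilon^4=64/(9n^2)$, this proves (6).

(c) Averaging the first expression in (4) over permutations of the variables gives $B_{n+1}=W_n(0,0)=-\frac16\mathrm{CT}[\Delta_0^2D^n]$. The substitution used in (b), followed by Wick's formula, gives
$$\varepsilon^{-8}8^{-n}B_{n+1}\to\frac{\sqrt3}{24\pi}\,\mathbb E[(\eta_1\eta_2\eta_3)^2]=\frac{\sqrt3}{24\pi}\cdot\frac{81}2 .$$
This is equivalent to (c). ∎

## 5. Proof of Theorem 1

Suppose that $\sigma(i)=j$ and that $m$ points lie south-west of $(i,j)$. The four quadrants then have sizes
$$(n_1,n_2,n_3,n_4)=(j-1-m,\ m,\ i-1-m,\ n+1+m-i-j),$$
which sum to $n-1$. For $z\in[0,1)$, take $m=\lfloor nz\rfloor$ and set
$$g_n(z)=\varepsilon^4\sum_{k_1,\dots,k_4\ge0}\ \prod_{\nu=1}^4n^2\,8^{-n_\nu}M_{n_\nu}(k_\nu,k_{\nu+1}),$$
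with $g_n(z)=0$ if some $n_\nu$ is negative. Theorem 2 and Lemma 6(c) give
$$n\,\mathbb P(\sigma_n(i)=j)=\frac{8^{n-1}}{n^6\varepsilon^4B_n}\int_0^1g_n(z)\,dz,\qquad\frac{8^{n-1}}{n^6\varepsilon^4B_n}\to\frac{9\sqrt3\,\pi}{2^{14}}.\tag7$$

Now let $i/n\to x$ and $j/n\to y$, with $x,y\in(0,1)$.

**Pointwise limit.** If $\max\{0,x+y-1\}<z<\min\{x,y\}$, the ratios $n_\nu/n$ have the positive limits
$$(t_1,t_2,t_3,t_4)=(y-z,\ z,\ x-z,\ 1+z-x-y).$$
Write $g_n(z)$ as an integral over $\ell\in\mathbb R_+^4$ by putting $k_\nu=\lfloor\ell_\nu/\varepsilon\rfloor$. By Lemma 6(a), the integrand is at most $\prod_\nu(1+\ell_\nu)^2e^{-\ell_\nu}$ times a constant independent of $n$. Lemma 6(b) and dominated convergence give
$$g_n(z)\to\Big(\frac4{\sqrt3\,\pi}\Big)^4\int_{\mathbb R_+^4}\prod_{\nu=1}^4\rho(t_\nu,\ell_\nu,\ell_{\nu+1})\,d\ell.$$
For $z$ outside the closure of this interval, $g_n(z)=0$ for large $n$.

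**Uniform bound.** For $N,N'\ge1$,
$$\sum_{k\ge0}(k+1)^2e^{-k/\sqrt N-k/\sqrt{N'}}\le C\Big(\frac1{\sqrt N}+\frac1{\sqrt{N'}}\Big)^{-3}\le C\Big(\frac{NN'}{N+N'}\Big)^{3/2}.$$
Put $N_\nu=n_\nu+1$, apply Lemma 6(a), and sum over each $k_\nu$ separately. The powers of the individual $N_\nu$ cancel:
$$g_n(z)\le Cn^6\prod_{\nu=1}^4N_\nu^{-3}\Big(\frac{N_\nu N_{\nu+1}}{N_\nu+N_{\nu+1}}\Big)^{3/2}=\frac{Cn^6}{\big[(i+1)(j+1)(n-i+2)(n-j+2)\big]^{3/2}}.\tag8$$
The right side does not depend on $z$ and stays bounded as $n\to\infty$. Bounded convergence in (7) now proves (2), with
$$c=\frac{9\sqrt3\,\pi}{2^{14}}\Big(\frac4{\sqrt3\,\pi}\Big)^4=\frac{\sqrt3}{64\pi^3}.$$

**Passing to the permuton.** The measure $\mathbb E[\mu_{\sigma_n}]$ has density $n\,\mathbb P(\sigma_n(\lceil nx\rceil)=\lceil ny\rceil)$. By (2), these densities converge to $p_B$ on $(0,1)^2$. By (7) and (8), they are uniformly bounded on its compact subsets. Hence, for every continuous $f$ with compact support in $(0,1)^2$,
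$$\mathbb E\int f\,d\mu_B=\lim_{n\to\infty}\mathbb E\int f\,d\mu_{\sigma_n}=\int f\,p_B\,dx\,dy .$$
The boundary of the square has no $\mathbb E[\mu_B]$-mass, because the marginals are uniform. This proves Theorem 1. ∎

## 6. Positivity of pattern densities

Fix $r\in(-1,1)$ and $q\in(0,1)$. For a driving process $(X,Y)$, consider the equations
$$dZ^u_t=\mathbf 1_{\{Z^u_t>0\}}\,dY_t-\mathbf 1_{\{Z^u_t\le0\}}\,dX_t+(2q-1)\,dL^u_t\quad(t\ge u),\qquad Z^u_u=0,\tag9$$
where $L^u$ is the symmetric local time of $Z^u$ at $0$.

The *skew Brownian permuton* $\mu_{r,q}$ is constructed from (9) with $(X,Y)$ a Brownian excursion of correlation $r$ and duration 1 in the quadrant. One has $\mu_B=\mu_{-1/2,1/2}$. We use three facts from this construction. See [Bor, Theorems 1.7 and 1.11 and their proofs], which extend [BM, Theorem 4.6 and Lemma 5.5].

1. If $(X,Y)$ is a Brownian motion of correlation $r$, then (9) has a pathwise unique strong solution. Thus $Z^u_t$ is a function of the increments on $[u,t]$, and it can be chosen jointly measurable in $u$, $t$ and the path.
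2. On a compact subinterval of $(0,1)$, the law of the increments of the excursion is absolutely continuous with respect to that of the Brownian motion. The solutions of (9) are given there by the same functions.
3. The measure $\mu_{r,q}$ is the image of Lebesgue measure on $[0,1]$ under a random map $u\mapsto(u,\varphi(u))$. Almost surely, for almost all $u<t$, the numbers $\varphi(u)-\varphi(t)$ and $Z^u_t$ have the same sign.

For a permutation $\pi$ of size $k$, the *density of $\pi$* in $\mu_{r,q}$ is the conditional probability, given $\mu_{r,q}$, that $k$ independent points with this law induce $\pi$. The following theorem was proved in [BHSY, Theorems 1.7 and 1.10] by steering flow lines of a Gaussian free field.

**Theorem 7.** *Almost surely, every permutation $\pi$ has positive density in $\mu_{r,q}$.*

*Proof.* Fix $\pi$ of size $k\ge2$. Call $u_1<\dots<u_k$ *good* if $Z^{u_i}_{u_j}$ has the sign of $\pi(i)-\pi(j)$ for all $i<j$. For an interval $I$, let $V(I)$ be the Lebesgue measure of the set of good tuples in $I$. By facts 2 and 3, it suffices to show that $V([\frac14,\frac34])>0$ almost surely when $(X,Y)$ is a Brownian motion.

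By translation invariance, Brownian scaling and fact 1, the probability $p=\mathbb P(V(I)=0)$ is the same for all compact intervals of positive length. The two halves of $I$ have independent increments, so $p\le p^2$. It therefore suffices to prove $\mathbb E[V(I)]>0$. By Fubini's theorem, this follows if each fixed tuple $u_1<\dots<u_k$ is good with positive probability.

Let $f$ interpolate linearly between the values $f(u_i)=-\pi(i)$ and be constant before $u_1$ and after $u_k$. Its slope on each $[u_i,u_{i+1}]$ is nonzero. Since $|r|<1$, the Cameron–Martin theorem gives, for each $K>0$, a measure $\mathbb Q_K$ equivalent to $\mathbb P$ under which $(X+Kf,\,Y-Kf)$ is a Brownian motion of correlation $r$. For $Z=Z^{u_i}$ and $L=L^{u_i}$, equation (9) becomes
$$dZ_t=d\beta_t+Kf'(t)\,dt+(2q-1)\,dL_t,$$
where $\beta$ is a standard $\mathbb Q_K$-Brownian motion by Lévy's characterization. Thus
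$$Z_{u_j}=K\big(\pi(i)-\pi(j)\big)+(\beta_{u_j}-\beta_{u_i})+(2q-1)L_{u_j}.\tag{10}$$

To bound the local time, consider an interval on which $Kf'=\lambda>0$. The function $\psi(z)=e^{-2\lambda\max(z,0)}$ satisfies $\frac12\psi''+\lambda\psi'=0$ away from $0$. The symmetric Itô–Tanaka formula gives
$$d\psi(Z_t)=\psi'(Z_t)\,d\beta_t-2q\lambda\,dL_t .$$
Since $0\le\psi\le1$ and $\psi'$ is bounded, the expected increase of $L$ on this interval is at most $1/(2q\lambda)$. If $\lambda<0$, the same argument applied to $-Z$ gives the bound $1/(2(1-q)|\lambda|)$. Hence $\mathbb E_{\mathbb Q_K}[L_{u_j}]=O(1/K)$.

By (10) and Markov's inequality, the $\mathbb Q_K$-probability that the tuple is good tends to $1$ as $K\to\infty$. Since $\mathbb Q_K$ is equivalent to $\mathbb P$, the tuple is good with positive $\mathbb P$-probability. There are countably many $\pi$, so the theorem follows. ∎

## References

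[AHS] M. Ang, N. Holden, X. Sun, *Conformal welding of quantum disks*, arXiv:2009.08389.

[BBF] N. Bonichon, M. Bousquet-Mélou, É. Fusy, *Baxter permutations and plane bipolar orientations*, Sém. Lothar. Combin. 61A (2010), B61Ah.

[BFR] M. Bousquet-Mélou, É. Fusy, K. Raschel, *Plane bipolar orientations and quadrant walks*, arXiv:1905.04256.

[BFW] J. Borga, V. Féray, P. Winkler, *Permutons*, arXiv:2611.12104.

[BHSY] J. Borga, N. Holden, X. Sun, P. Yu, *Baxter permuton and Liouville quantum gravity*, arXiv:2203.12176.

[BM] J. Borga, M. Maazoun, *Scaling and local limits of Baxter permutations and bipolar orientations through coalescent-walk processes*, Ann. Probab. 50 (2022), 1359–1417.

[Bor] J. Borga, *The skew Brownian permuton: a new universality class for random constrained permutations*, Proc. London Math. Soc. 126 (2023); arXiv:2112.00156.

[Bou] M. Bousquet-Mélou, *Four classes of pattern-avoiding permutations under one roof: generating trees with two labels*, Electron. J. Combin. 9(2) (2003), R19.

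[CGHK] F. R. K. Chung, R. L. Graham, V. E. Hoggatt Jr., M. Kleiman, *The number of Baxter permutations*, J. Combin. Theory Ser. A 24 (1978), 382–394.

[DMS] B. Duplantier, J. Miller, S. Sheffield, *Liouville quantum gravity as a mating of trees*, Astérisque 427 (2021).

[DP] T. Dokos, I. Pak, *The expected shape of random doubly alternating Baxter permutations*, Online J. Anal. Comb. 9 (2014).

[GZ] I. Gessel, D. Zeilberger, *Random walk in a Weyl chamber*, Proc. Amer. Math. Soc. 115 (1992), 27–31.

[MS] J. Miller, S. Sheffield, *Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees*, Probab. Theory Related Fields 169 (2017), 729–869.
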